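\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TRG}{\mathcal{TRG}}
\newcommand{\dfl}{\mathcal{D}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Short proofs for the shapes of optimal Lipschitz maps]{Horocycles, area, and stretch lines: short proofs for the shapes of optimal Lipschitz maps}
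\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal Lipschitz map between hyperbolic surfaces stretches a geodesic lamination by its Lipschitz constant.
Calderon and Tao determined how the complement of this lamination can change shape: exactly for maps to and from regular ideal polygons, and up to bounded error in general.
We give short proofs of all of their main theorems.
For polygons, convexity reduces the problem to linear inequalities among distances between horocycles.
For general surfaces, a four-point inequality and an area count control every deflation, with an error independent of the systole, and the required examples can all be found by stretching along a single maximal lamination.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ and $X'$ be points of the Teichm\"uller space $\cT(S)$ of a closed surface.
Among the maps $X\to X'$ that respect the markings, those with the smallest Lipschitz constant $L$ are called {\bf tight}.
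Thurston showed that there is a largest chain-recurrent geodesic lamination whose leaves are stretched by $L$ under every tight map, the {\bf tension lamination} \cite{Th_stretch}.
Off this lamination, tight maps have a great deal of freedom.

To study this freedom, Calderon and Tao \cite{CT} considered {\bf boundary-tight} maps: $L$-Lipschitz maps between hyperbolic surfaces with (possibly crowned) geodesic boundary that multiply arc length along the boundary by $L$.
They proved that such a map coarsely rescales the shape of the surface by $L$, and that there is essentially no further constraint.

The purpose of this paper is to give simpler proofs of their results.
Theorems \ref{main:polygon}, \ref{main:deflate}, \ref{main:itin} and Corollary \ref{main:rescale} below are the four main statements of \cite{CT}, in the same order, with sharper constants in the last three.
No result proved in \cite{CT} is used.

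\subsection{Regular polygons}
An {\bf (immersed) horogon} of an ideal polygon is a family of horocycles, one centered at each vertex, in which consecutive horocycles are tangent.
It is {\bf embedded} if non-consecutive horocycles are disjoint.
Write $P_{\reg}$ for the regular ideal $n$-gon.

\begin{maintheorem}\label{main:polygon}
An ideal $n$-gon $P$ admits
\begin{enumerate}
\item a boundary-tight map to $P_{\reg}$ exactly when it has an embedded horogon;
\item a boundary-tight map from $P_{\reg}$ exactly when it has an immersed horogon.
\end{enumerate}
\end{maintheorem}

Both parts are special cases of one criterion, Proposition \ref{prop:criterion}, which applies to any two ideal $n$-gons.
It also determines which Lipschitz constants occur.

\subsection{Spines and deflations}
Let $\Sigma$ be a surface with (possibly crowned) boundary, and let $\TRG(\Sigma)$ be the space of marked metric ribbon graphs of type $\Sigma$.
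The shape of $Y\in\cT(\Sigma)$ is recorded by its spine $\Sp(Y)\in\TRG(\Sigma)$, the cut locus of $\partial Y$.
A {\bf deflation} is a $1$-Lipschitz map from $Y$ to some $T\in\TRG(\Sigma)$ that respects the markings and is isometric along boundary geodesics.
The basic example is the collapse of $Y$ onto its spine.

For an arc $\alpha$ on $\Sigma$, let $c_\alpha(T)$ be the length of the edge of $T$ dual to $\alpha$, or $0$ if there is no such edge.
Set
\[\|T-T'\|:=\sup_\alpha |c_\alpha(T)-c_\alpha(T')|.\]
A bound on this quantity is what is written $T=T'+O(1)$ in \cite{CT}.
All hyperbolic structures on $\Sigma$ have the same area, $\Area(\Sigma)=2\pi|\chi|$, where each spike contributes $-1/2$ to the Euler characteristic $\chi$.

\begin{maintheorem}\label{main:deflate}
If $Y\in\cT(\Sigma)$ deflates to $T\in\TRG(\Sigma)$, then
\[\|\Sp(Y)-T\|\le 3\Area(\Sigma).\]
\end{maintheorem}

\begin{maincor}\label{main:rescale}
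If there is an $L$-Lipschitz, boundary-tight map $Y\to Y'$, then
\[\|\Sp(Y)-(1/L)\cdot\Sp(Y')\|\le 3\Area(\Sigma).\]
\end{maincor}

The constant in \cite{CT} depends on the systole of $Y$ as well as on its topology (including the number of spikes).
Here the systole plays no role.

The last theorem goes in the opposite direction.
Call a geodesic lamination $\lambda$ on $S$ {\bf measurable} if it has a transverse measure of full support.
A marked ribbon graph is {\bf $(S\setminus\lambda)$-compatible} if it underlies $\Sp(X\setminus\lambda)$ for some $X\in\cT(S)$.

\begin{maintheorem}\label{main:itin}
Let $\Gamma_0,\dots,\Gamma_n$ be marked ribbon graphs of type $\Sigma$, each obtained from the next by collapsing edges, and let $M>0$.
There are metrics $T_i$ on $\Gamma_i$ whose edges all have length at least $M$, surfaces $Y_i\in\cT(\Sigma)$ with
\[\|\Sp(Y_i)-T_i\|\le 3\Area(\Sigma)+1,\]
and boundary-tight homeomorphisms $Y_0\to Y_1\to\dots\to Y_n$.

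Suppose in addition that $\Sigma=S\setminus\lambda$ for a measurable lamination $\lambda$, and that every $\Gamma_i$ is $(S\setminus\lambda)$-compatible.
Then one can arrange that $Y_i=X_i\setminus\lambda$ with $X_i\in\cT(S)$, and that the maps extend to tight homeomorphisms $X_0\to X_1\to\dots\to X_n$, each with $\lambda$ in its tension lamination.
\end{maintheorem}

\subsection{Context}
The statements above and the notion of deflation are due to Calderon and Tao, and we know of no proofs other than theirs.
Our arguments differ from theirs in three places.

For Theorem \ref{main:polygon}, they cut polygons into pieces bounded by horocycles, hypercycles and geodesics, and build compatible Lipschitz maps on the pieces \cite[\S6]{CT}.
We check a single inequality on the boundary of the polygon and then extend.
The use of the Kirszbraun--Valentine theorem to produce optimal maps appears in work of Gu\'eritaud and Kassel \cite{GK}, and \cite{CT} applies it to some of the pieces.
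The necessity half of our criterion repackages \cite[Lemmas 3.4 and 3.6]{CT}.
The light-cone formalism is Penner's \cite{Penner}; deformations of ideal polygons that lengthen all distances between horocycles have been studied by Panda \cite{Panda}.

For Theorem \ref{main:deflate}, they compare $T$ with the spine by locating the images of leaves of the orthogeodesic foliation \cite[\S5]{CT}.
We compare both graphs with the lengths of orthogeodesics.
Our lower bound comes from the quadrilateral computation of \cite[Lemma 5.5]{CT}, run toward both ends of a geodesic at once.
Our upper bound is an area count of the kind familiar from collar estimates.

For Theorem \ref{main:itin}, they glue the maps of their \S6 in a double induction on nearly regular polygons \cite[\S7]{CT}.
We observe that Thurston's original stretch maps suffice, because Theorem \ref{main:deflate} absorbs edges of bounded length.
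Our surfaces are given by Thurston's shear coordinates.
They and their deflations are versions, with triangles and possibly zero shears, of \cite[Construction 7.1 and Proposition 7.5]{CT}, and nested weights like ours also occur in that section.
Additive comparisons between a hyperbolic surface and its horocyclic foliation go back to Papadopoulos \cite{Pap}.

Apart from standard facts, we quote three theorems: the residue theorem of Calderon and Farre, the Kirszbraun--Valentine theorem, and the existence of stretch maps.
The proofs in \cite{CT} also rest on the first two and on Thurston's stretch construction.
We do not revisit the auxiliary results of \cite{CT}, such as their Theorem 6.1, which our proofs bypass.

\subsection{Outline of paper}
Sections \ref{sec:background} and \ref{sec:maps} fix notation and state the quoted theorems.
Theorem \ref{main:polygon} is proved in Section \ref{sec:polygons}, independently of what follows.
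Section \ref{sec:deflate} proves Theorem \ref{main:deflate} and Corollary \ref{main:rescale}, and Section \ref{sec:itin} deduces Theorem \ref{main:itin}.

\tableofcontents

\section{Crowned surfaces and ribbon graphs}\label{sec:background}

This section records some trigonometry, describes arcs and spines in the universal cover, and recalls which surfaces occur as the complement of a measurable lamination.

\subsection{Trigonometry}
Let $g,h\subset\HH^2$ be geodesics at distance $\ell>0$.
Parametrize them by arc length from the feet of their common perpendicular, with $g(t)$ and $h(t)$ on the same side of it.
The formulas for a trirectangle \cite[Theorem 2.3.1]{Buser} give
\begin{align}
\sinh\tfrac12 d(g(t),h(t))&=\cosh t\,\sinh(\ell/2),\label{eq:saccheri}\\
\sinh d(g(t),h)&=\cosh t\,\sinh\ell.\label{eq:lambert}
\end{align}
The perpendiculars of length $r$ erected on one side of a measurable set $J\subset g$ sweep out area $|J|\sinh r$.

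\subsection{Arcs and spines}\label{subsec:arcs}
Throughout, $\Sigma$ is an oriented surface of finite type.
A point $Y\in\cT(\Sigma)$ is a marked complete hyperbolic structure with finite area, geodesic boundary, and no interior cusps.
Boundary geodesics are closed or run between spikes, and homotopies are required to respect the spikes.
If $\Sigma$ is disconnected, we work one component at a time.
Each component has area at least $\pi$, and its universal cover $\wt Y$ is a convex subset of $\HH^2$ bounded by complete geodesics.

A graph $T\in\TRG(\Sigma)$ has vertices of valence at least $3$, compact edges of positive length, and one infinite ray for each spike.
Its universal cover $\wt T$ is a ribbon tree.
Through the markings, each boundary geodesic $g$ of $\wt Y$ corresponds to a {\bf boundary line} $g_T\subset\wt T$, to which we give the boundary orientation of $g$.
Every edge of $\wt T$ lies on exactly two boundary lines, which cross it in opposite directions.
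These two lines part at each endpoint of the edge, so distinct boundary lines share at most one edge.
That edge is a ray exactly when the corresponding geodesics bound a spike.

An {\bf arc} $\alpha$ is a $\pi_1$-orbit of pairs $\{g,h\}$ of distinct, non-asymptotic boundary geodesics of $\wt Y$.
Its length and its weight are
\[\ell_\alpha(Y)=d(g,h)>0,\qquad c_\alpha(T)=\operatorname{length}(g_T\cap h_T).\]

The {\bf spine} $\Sp(Y)$ is the set of points joined to $\partial Y$ by more than one shortest path.
It is a ribbon graph of type $\Sigma$, and each of its edges is assigned the length of its closest-point projection to $\partial Y$; see \cite[\S\S5--6]{CF}.

\subsection{Laminations and residues}
For a geodesic lamination $\lambda$ on $X\in\cT(S)$, we write $X\setminus\lambda$ for the metric completion of its complement.
Let $\Sigma=S\setminus\lambda$, and fix an orientation on each orientable component $\nu$ of $\lambda$.
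For a boundary geodesic $g$ of $\Sigma$ lying along $\nu$, set $\varepsilon_\nu(g)=1$ if $\Sigma$ is to its left and $\varepsilon_\nu(g)=-1$ otherwise.
For all other boundary geodesics, set $\varepsilon_\nu(g)=0$.
The two sides of a spike along $\nu$ receive opposite signs.

Given $Y\in\cT(\Sigma)$, cut off each spike along a short horocycle, and let $\hat g$ be what remains of $g$.
The {\bf residue}
\[\res_\nu(Y)=\sum_{g\subset\partial Y}\varepsilon_\nu(g)\operatorname{length}(\hat g)\]
is independent of the horocycles.
The following is part of the shear-shape parametrization of Calderon and Farre \cite[Theorems 6.4 and 12.1]{CF}.

\begin{theorem}[Residue theorem]\label{thm:residue}
Let $\lambda$ be measurable and $\Sigma=S\setminus\lambda$.
A surface $Y\in\cT(\Sigma)$ equals $X\setminus\lambda$ for some $X\in\cT(S)$ if and only if $\res_\nu(Y)=0$ for every orientable component $\nu$ of $\lambda$.
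\end{theorem}

\section{Optimal maps}\label{sec:maps}

We now make the definitions from the introduction precise and recall two classical sources of Lipschitz maps.

\subsection{Boundary-tight maps and deflations}

\begin{definition}
An $L$-Lipschitz map $Y\to Y'$ respecting the markings is {\bf boundary-tight} if it carries each boundary geodesic onto the corresponding one, multiplying arc length by $L$.
A {\bf deflation} $\dfl:Y\to T$ is a $1$-Lipschitz map respecting the markings whose lift $\wt Y\to\wt T$ is isometric on each boundary geodesic.
\end{definition}

We denote the lift by $\dfl$ as well.
Because the markings are respected, the line $\dfl(g)$ has the same ends as $g_T$, so $\dfl(g)=g_T$.

Collapsing the shortest paths from $\Sp(Y)$ to $\partial Y$ defines a deflation $Y\to\Sp(Y)$.
Indeed, on the set of points of $\wt Y$ closest to a given boundary geodesic $g$, this map is the closest-point projection to $g$, which is $1$-Lipschitz, followed by the isometry from $g$ to its boundary line.

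\subsection{Extending and stretching}
The following is due to Valentine \cite{Val}; see also \cite{LS} and \cite[Theorem 1.6]{GK}.

\begin{theorem}[Kirszbraun--Valentine]\label{thm:KV}
If $L\ge1$, then every $L$-Lipschitz map from a subset of $\HH^2$ to $\HH^2$ extends to an $L$-Lipschitz map $\HH^2\to\HH^2$.
\end{theorem}

An ideal triangle $\Delta$ is the union of a compact central region, bounded by its horogon, and three {\bf corners}.
Each corner is isometric to $[0,1]\times[1,\infty)$ in the upper half-plane.
We use two maps defined in these coordinates.
\begin{itemize}
\item The {\bf collapse} $\tau$ maps $\Delta$ to a tripod with three infinite legs.
It sends the central region to the center, and each corner to a leg by $(x,y)\mapsto\log y$.
It is $1$-Lipschitz and isometric on each side.
\item For $L\ge1$, the {\bf stretch} $\sigma_L:\Delta\to\Delta$ is the identity on the central region and is $(x,y)\mapsto(x,y^L)$ on each corner.
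There it scales horocycles by $y^{1-L}\le 1$ and the geodesics orthogonal to them by $L$.
It is therefore an $L$-Lipschitz, boundary-tight homeomorphism.
\end{itemize}
Note that $\tau\circ\sigma_L$ is $\tau$ followed by the dilation of the tripod by $L$.

\begin{theorem}[Stretch maps {\cite[\S4 and Theorem 8.2]{Th_stretch}}]\label{thm:stretch}
Let $X\in\cT(S)$, let $\mu$ be a geodesic lamination whose complementary regions are ideal triangles, and let $L>1$.
There are $X'\in\cT(S)$ and an $L$-Lipschitz homeomorphism $X\to X'$ that takes leaves of $\mu$ to leaves of $\mu$, multiplying arc length by $L$, and equals $\sigma_L$ on each complementary triangle.
This map is tight, and its tension lamination contains every measurable sublamination of $\mu$.
\end{theorem}

\section{Horogons and regular polygons}\label{sec:polygons}

In this section we decide when there is an $L$-Lipschitz, boundary-tight map between two ideal polygons.
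Theorem \ref{main:polygon} is the case in which one of them is regular.

\subsection{Decorations}
Let $P\subset\HH^2$ be an ideal polygon with vertices $\xi_1,\dots,\xi_n$, indexed cyclically.
A {\bf decoration} is a choice of Busemann function $b_i$ at each $\xi_i$, tending to $-\infty$ toward $\xi_i$.
Equivalently, it is a choice of horocycles $\{b_i=0\}$.
For $i\ne j$, set
\[\delta_{ij}=\min_{\HH^2}\,(b_i+b_j).\]
The minimum is attained along the geodesic $\xi_i\xi_j$, and it is the signed distance between the two horocycles.
Thus a decoration is a horogon when all $\delta_{i,i+1}$ vanish, and the horogon is embedded when also $\delta_{ij}>0$ for every diagonal $\xi_i\xi_j$.
We put $\delta_{ii}=-\infty$.

\begin{lemma}[Distances between sides]\label{lem:cosh}
Let $p$ lie on the side $\xi_i\xi_{i+1}$ and $q$ on the side $\xi_j\xi_{j+1}$, and set $d=d(p,q)$.
Then
\[e^d+e^{-d}=\sum_{k\in\{i,i+1\}}\ \sum_{l\in\{j,j+1\}}\exp\big(\delta_{kl}-b_k(p)-b_l(q)\big),\]
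and each of the four terms is at most $e^d$.
\end{lemma}

\begin{proof}
In the hyperboloid model, $b_k(x)=\log(-\langle x,u_k\rangle)$ for a light-like vector $u_k$.
A point of the geodesic $\xi_k\xi_l$ has the form $x=a u_k+a'u_l$.
With $m=-\langle u_k,u_l\rangle$, we have
\[2aa'm=1,\qquad e^{b_k(x)}=a'm,\qquad e^{b_l(x)}=am.\]
Hence $m=2e^{\delta_{kl}}$ and $2x=e^{-b_k(x)}u_k+e^{-b_l(x)}u_l$.
Substituting these expressions for $p$ and $q$ into $\cosh d=-\langle p,q\rangle$ gives the identity.
The bound on the terms holds because
\[\delta_{kl}\le b_k(p)+b_l(p)\le b_k(p)+b_l(q)+d.\qedhere\]
\end{proof}

\subsection{The criterion}
Let $P'$ be a second ideal $n$-gon, with its data marked by primes.
Consider the following condition on decorations of $P$ and $P'$:
\begin{equation}\label{eq:crit}
\delta'_{ij}\le L\,\delta_{ij}\ \text{ for all } i\neq j,\qquad\text{with equality when } j=i+1.
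\end{equation}
It is unaffected by adding a constant $a_i$ to $b_i$ and $La_i$ to $b_i'$.
So if it holds for some pair of decorations, then we may prescribe either one of the two.

\begin{proposition}[Maps between polygons]\label{prop:criterion}
If there is an $L$-Lipschitz, boundary-tight map $P\to P'$, then \eqref{eq:crit} holds for some decorations.
When $L\ge1$, the converse is also true.
\end{proposition}

\begin{proof}
Let $f:P\to P'$ be such a map, and decorate $P$ arbitrarily.
Parametrize the side $\xi_i\xi_{i+1}$ by $r(t)$ with $b_i(r(t))=-t$, and normalize $b_i'$ so that $b_i'(f(r(t)))=-Lt$.
For every $x\in P$,
\[b_i'(f(x))=\lim_{t\to\infty}\big[d(f(x),f(r(t)))-Lt\big]\le L\lim_{t\to\infty}\big[d(x,r(t))-t\big]=L\,b_i(x).\]
The Lipschitz function $b_i'\circ f-Lb_i$ vanishes on $\xi_i\xi_{i+1}$ and is constant on the asymptotic side $\xi_{i-1}\xi_i$, so it vanishes there too.
Taking $x$ on the geodesic $\xi_i\xi_j$ now gives
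\[\delta_{ij}'\le b_i'(f(x))+b_j'(f(x))\le L\big(b_i(x)+b_j(x)\big)=L\,\delta_{ij},\]
with equality throughout if $\xi_i\xi_j$ is a side.

Conversely, assume \eqref{eq:crit} and $L\ge1$.
Define $f:\partial P\to\partial P'$ on the side $\xi_i\xi_{i+1}$ by $b_i'\circ f=Lb_i$.
This multiplies arc length by $L$.
Since $\delta'_{i,i+1}=L\delta_{i,i+1}$, we also have $b_{i+1}'\circ f=Lb_{i+1}$ on that side.

Take $p,q\in\partial P$ at distance $d$, and let $z_1,\dots,z_4\ge0$ be the four terms in Lemma \ref{lem:cosh}.
They sum to $e^d+e^{-d}$ and none exceeds $e^d$.
Hence $(z_1,\dots,z_4)$ is majorized by $(e^d,e^{-d},0,0)$.
By \eqref{eq:crit}, the corresponding terms for $f(p)$ and $f(q)$ are at most $z_1^L,\dots,z_4^L$.
As $z\mapsto z^L$ is convex, the majorization inequality \cite[Theorem 108]{HLP} yields
\[2\cosh d(f(p),f(q))\le z_1^L+\dots+z_4^L\le e^{Ld}+e^{-Ld}.\]
Thus $f$ is $L$-Lipschitz on $\partial P$.
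Extend it by Theorem \ref{thm:KV}, and compose with the closest-point projection to the convex set $P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:polygon}]
The labeling of the vertices does not matter, since a boundary-tight map preserves adjacency of sides and $P_{\reg}$ has every dihedral symmetry.
The polygon $P_{\reg}$ has a symmetric horogon, given by the light-like vectors $u_k=(1,\cos\frac{2\pi k}n,\sin\frac{2\pi k}n)/\sin\frac\pi n$.
For this horogon,
\[\delta^{\reg}_{ij}=2\log\frac{\sin(\pi|i-j|/n)}{\sin(\pi/n)},\]
which is positive on every diagonal.
Prescribe this decoration on $P_{\reg}$.

For maps $P\to P_{\reg}$, condition \eqref{eq:crit} asks for a horogon of $P$ with $L\delta_{ij}\ge\delta_{ij}^{\reg}$ on all diagonals.
Such a horogon is embedded, and any embedded horogon qualifies once $L$ is large.

For maps $P_{\reg}\to P$, it asks for a horogon of $P$ with $\delta_{ij}\le L\delta_{ij}^{\reg}$ on all diagonals.
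Any horogon qualifies once $L$ is large.
\end{proof}

\section{Orthogeodesics and deflations}\label{sec:deflate}

Here we show that the weights of any deflation of $Y$ can be read off, up to bounded error, from the lengths of arcs on $Y$.
Set
\[w_\alpha(Y)=\max\big\{0,\,-2\log\sinh(\ell_\alpha(Y)/2)\big\}.\]

\begin{proposition}[Lengths determine weights]\label{prop:weights}
For every deflation $\dfl:Y\to T$ and every arc $\alpha$,
\[w_\alpha(Y)\le c_\alpha(T)\le w_\alpha(Y)+3\Area(\Sigma).\]
\end{proposition}

Let us first see how this implies the main results.

\begin{proof}[Proof of Theorem \ref{main:deflate} and Corollary \ref{main:rescale}]
The surface $Y$ deflates to both $T$ and $\Sp(Y)$.
So $c_\alpha(T)$ and $c_\alpha(\Sp(Y))$ lie in the same interval of length $3\Area(\Sigma)$, which proves the theorem.
If $Y\to Y'$ is $L$-Lipschitz and boundary-tight, then the composition $Y\to Y'\to\Sp(Y')\to(1/L)\cdot\Sp(Y')$ is a deflation, and the corollary follows.
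\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Represent $\alpha$ by boundary geodesics $g,h$ of $\wt Y$, parametrized as in \eqref{eq:saccheri}.
Abbreviate $\ell=\ell_\alpha(Y)$, $w=w_\alpha(Y)$, and $c=c_\alpha(T)$.

\medskip\noindent{\em Lower bound.}
The images of $g([-t,t])$ and $h([-t,t])$ are segments of length $2t$ in $\wt T$ whose overlap has length at most $c$.
Close them up to a loop by joining $\dfl g(t)$ to $\dfl h(t)$ and $\dfl g(-t)$ to $\dfl h(-t)$.
A loop in a tree passes through a generic point an even number of times.
So the two joining segments cover the symmetric difference of the original two, up to finitely many points.
Since $\dfl$ is $1$-Lipschitz, \eqref{eq:saccheri} gives
\[4t-2c\le d(g(t),h(t))+d(g(-t),h(-t))=4t+4\log\sinh(\ell/2)+o(1)\]
as $t\to\infty$.
Hence $c\ge-2\log\sinh(\ell/2)$, and of course $c\ge0$.

\medskip\noindent{\em Upper bound.}
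We may assume that $g_T\cap h_T$ is an edge $e$.
Let $I\subset g$ be the open interval of length $c$ that maps onto the interior of $e$.
Put $\rho=\sinh^{-1}(1)$, and let $J$ be the set of points of $I$ at distance more than $\rho$ from each boundary geodesic other than $g$.
A point $p\in I\setminus J$ is of one of two kinds.
\begin{itemize}
\item It is within $\rho$ of $h$.
Writing $p=g(t)$ and using \eqref{eq:lambert}, we get
\[e^{|t|}\sinh(\ell/2)\le\cosh t\,\sinh\ell\le1.\]
These points have total length at most $w$.
\item It is within $\rho$ of some boundary geodesic $k\ne g,h$.
The line $k_T$ misses the interior of $e$, so $\dfl(p)$ is within $\rho$ of an endpoint of $e$.
These points have total length at most $2\rho$.
\end{itemize}
Therefore $c\le w+2\rho+|J|$.

Erect the inward perpendicular of length $\rho/2$ at each $p\in J$.
It stays in $\wt Y$, and each of its points has $p$ as its unique closest point on $\partial\wt Y$.
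The translates of $J$ under the deck group are pairwise disjoint, because those of the interior of $e$ are.
So the region swept out by these perpendiculars embeds in $Y$, and
\[|J|\sinh(\rho/2)\le\Area(\Sigma).\]
Finally, $1/\sinh(\rho/2)<2.2$ and $2\rho<0.6\,\pi\le0.6\Area(\Sigma)$.
Thus $c\le w+3\Area(\Sigma)$.
\end{proof}

\section{Itineraries along a stretch line}\label{sec:itin}

To prove Theorem \ref{main:itin}, we build a surface $Y(T)$ out of ideal triangles that deflates to a given graph $T$, in such a way that stretching the triangles rescales $T$.
We then choose a graph whose edges become long one scale at a time.

\subsection{Inflating a ribbon graph}
Fix $T\in\TRG(\Sigma)$.
Split its vertices to obtain a trivalent ribbon graph $\Gamma$, from which $T$ is recovered by collapsing a forest.
Let $q:\wt\Gamma\to\wt T$ be the collapsing map.
We use the same $\Gamma$ for all multiples of $T$.
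We label the boundary lines of $\wt\Gamma$ by the boundary components $g$ of $\wt\Sigma$, and write $g^+$ for the forward end of $g_T$.

\begin{construction}[Gluing triangles over a tree]\label{constr}
A vertex $v$ of $\wt\Gamma$ lies on three boundary lines $g,h,k$, which leave $v$ along three different edges.
Their forward rays therefore map to a tripod in $\wt T$ with center $q(v)$ and ends $g^+,h^+,k^+$.
Take an ideal triangle $\Delta_v$ with corners labeled $g,h,k$, oriented by the cyclic order at $v$.
Let $\tau_v$ be its collapse onto this tripod.

Let $e$ be the edge at $v$ that lies on $g$ and $h$.
The side $gh$ of $\Delta_v$ is mapped by $\tau_v$ isometrically onto the line from $g^+$ to $h^+$.
\begin{itemize}
\item If $e$ has a second endpoint $v'$, then $\tau_{v'}$ maps the side $gh$ of $\Delta_{v'}$ isometrically onto the same line.
Glue these two sides so that $\tau_v$ and $\tau_{v'}$ agree.
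The shear is the length of $q(e)$, which may be zero.
\item If $e$ is a ray, leave the side unglued.
One of the two lines, say $g$, comes in along $e$, while $h$ goes out along it.
Then $h^+$ is the backward end of $g_T$, so this side is mapped isometrically onto $g_T$.
\end{itemize}
These choices are $\pi_1$-equivariant.
The quotient is a hyperbolic surface $Y^\circ(T)$ with an ideal triangulation dual to $\Gamma$, and the $\tau_v$ define a $1$-Lipschitz map $\tau:Y^\circ(T)\to T$.
Let $Y(T)$ be the metric completion of $Y^\circ(T)$.
\end{construction}

The edges of this triangulation are the arcs dual to $\Gamma$, spun forward along $\partial\Sigma$.

\begin{proposition}[Stretching rescales the graph]\label{prop:inflate}
The surface $Y(T)$ is a point of $\cT(\Sigma)$, and $\tau$ extends to a deflation $Y(T)\to T$.
For each $L\ge1$, applying $\sigma_L$ to every triangle defines an $L$-Lipschitz, boundary-tight homeomorphism $Y(T)\to Y(LT)$.
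\end{proposition}

\begin{proof}
The complement of the corners in $Y^\circ(T)$ is precompact, so we describe the completion by examining the corners, as in \cite[\S3.4]{Th_book}.
Fix a boundary line $g$ of $\wt\Gamma$ with consecutive vertices $v_j$.
Let $s_j$ be the position of $q(v_j)$ in an arc length coordinate on $g_T$.

The triangles $\Delta_{v_j}$ form a fan about their common ideal vertex $g$.
Develop it in the upper half-plane with this vertex at $\infty$.
If $\Delta_{v_j}$ has Euclidean width $a_j$, then its corner labeled $g$ is the part above height $a_j$, and there $\tau=s_j+\log(y/a_j)$.
These formulas agree on common sides.
After rescaling, we therefore have
\[a_j=e^{s_j},\qquad\text{and}\qquad \tau(x,y)=\log y\ \text{ on all corners labeled } g.\]

If $g$ does not cover a closed boundary component, the fan is finite and its corners form a spike between two unglued sides.
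Otherwise, a generator of the stabilizer of $g$ translates $g_T$ by some $\ell>0$ and multiplies the widths by $e^\ell$.
The widths are then summable as $j\to-\infty$, so the fan accumulates on a vertical geodesic, the axis of this generator.
The completion adds the quotient of this axis as a closed boundary geodesic.
The map $\tau=\log y$ extends to an isometry from the axis onto $g_T$.

Thus $Y(T)$ is a complete surface of finite area with geodesic boundary.
Its boundary geodesics lift to the unglued sides and the axes, and $\tau$ maps these isometrically onto the boundary lines of $\wt T$, one for each.
The graph $\Gamma$ sits in $Y(T)$ as the dual of the triangulation, with each ray ending on an unglued side $gh$.
Slide this endpoint along the side and out the spike labeled $h$, where $h$ is the line that goes out along the ray.
This exhibits $Y(T)$ as the thickening of $\Gamma$, with the boundary geodesic that maps to $g_T$ running along the line $g$.
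With the resulting marking, $\tau$ is a deflation.

Since $\tau\circ\sigma_L$ is $\tau$ followed by dilation by $L$, the maps $\sigma_L$ carry the gluings for $T$ to those for $LT$.
They define an $L$-Lipschitz homeomorphism $Y^\circ(T)\to Y^\circ(LT)$ that multiplies arc length on the unglued sides by $L$.
On the corners of a fan it has the form $(x,y)\mapsto(\phi(x),y^L)$, with $\phi$ a monotone homeomorphism.
So it extends to a homeomorphism of the completions, which multiplies arc length on the axes by $L$ as well.
\end{proof}

\begin{remark}
Together with Theorem \ref{main:deflate}, this is already a converse to Corollary \ref{main:rescale}.
For every $T$ and every $L\ge1$, there is an $L$-Lipschitz, boundary-tight homeomorphism between surfaces whose spines are within $3\Area(\Sigma)$ of $T$ and $LT$, respectively.
\end{remark}

\subsection{Residues}
Suppose that $\Sigma=S\setminus\lambda$ and that $\nu$ is an oriented component of $\lambda$.
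For an arc $\alpha$ joining $g$ to $h$, put $\varepsilon_\nu(\alpha)=\varepsilon_\nu(g)+\varepsilon_\nu(h)$.
The quantity
\[\res_\nu(T):=\sum_\alpha\varepsilon_\nu(\alpha)\,c_\alpha(T)\]
is linear in the weights of $T$.

\begin{lemma}[Deflations preserve residues]\label{lem:res}
If $Y$ deflates to $T$, then $\res_\nu(Y)=\res_\nu(T)$.
\end{lemma}

\begin{proof}
The two endpoints of a horocycle deep in a spike map into the corresponding ray of $T$.
As the horocycle moves outward at unit speed, so do both images.
The distance between them is therefore constant.
It is also bounded by the length of the horocycle, so it is zero.

Hence the truncated geodesics $\hat g$ map isometrically onto the boundary paths of $T$, with each ray cut at a single point.
In their signed total length, the edge dual to $\alpha$ is counted $\varepsilon_\nu(\alpha)$ times, and the two contributions of each ray cancel.
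\end{proof}

\subsection{Choosing the scales}

\begin{proof}[Proof of Theorem \ref{main:itin}]
Choose a metric $A_j$ on each $\Gamma_j$ with all edges of length at least $M$.
In the compatible case, take $A_j$ to be a large multiple of some $\Sp(X\setminus\lambda)$.
All of its residues then vanish, by Theorem \ref{thm:residue} and Lemma \ref{lem:res}.

The arc systems dual to the $\Gamma_j$ are nested.
So, adding weights, any positive combination of $A_0,\dots,A_i$ is a metric on $\Gamma_i$.
Fix $L>1$ with $L\ge\sum_jc_\alpha(A_j)$ for every arc $\alpha$, and set
\[T_i=\sum_{j=0}^{i}L^{i-j}A_j,\qquad U_i=\sum_{j=0}^{n}L^{i-j}A_j,\qquad Y_i=Y(U_i).\]
Then $T_i$ is a metric on $\Gamma_i$ whose edges have length at least $M$, and $\|U_i-T_i\|\le1$ by the choice of $L$.
Since $U_{i+1}=LU_i$, Proposition \ref{prop:inflate} provides boundary-tight homeomorphisms $Y_i\to Y_{i+1}$.
It also provides deflations $Y_i\to U_i$, so Theorem \ref{main:deflate} gives
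\[\|\Sp(Y_i)-T_i\|\le\|\Sp(Y_i)-U_i\|+\|U_i-T_i\|\le3\Area(\Sigma)+1.\]

In the compatible case, the residues of $U_0$ vanish by linearity, and those of $Y_0$ vanish by Lemma \ref{lem:res}.
Theorem \ref{thm:residue} yields $X_0\in\cT(S)$ with $X_0\setminus\lambda=Y_0$.
Adding the edges of the triangulation of $Y_0$ to $\lambda$ gives a geodesic lamination $\mu$ whose complementary regions are the triangles of Construction \ref{constr}.

Define $X_i\to X_{i+1}$ inductively as the stretch map of Theorem \ref{thm:stretch} for $\mu$ and $L$.
It is a tight homeomorphism whose tension lamination contains $\lambda$.
It equals $\sigma_L$ on each triangle, so on the complement of $\lambda$ it is the map $Y_i\to Y_{i+1}$ above.
In particular, $X_{i+1}\setminus\lambda=Y_{i+1}$.
\end{proof}

\end{document}
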